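\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dbar}{\overline\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\essspec}{essspec}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Hearing pseudoconvexity of CR manifolds]{Hearing pseudoconvexity of CR manifolds with half of the Kohn Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Kac's problem on the shape of a drum \cite{Kac} has a counterpart in several complex variables, where one listens to the Kohn Laplacians $\square_{b,q}$ on $(0,q)$-forms. Fu \cite{Fu} showed that pseudoconvexity can be heard: a bounded domain in $\C^n$ with connected Lipschitz boundary is pseudoconvex if $\inf\essspec(\square_{b,q})>0$ for all $1\le q\le n-1$. His proof rests on global coordinates and on the Hartogs--Bochner theorem. The opposite implication, however, is known on abstract CR manifolds, where neither tool is at hand. We extend Fu's theorem to this setting, and we determine exactly which degrees are needed.

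\begin{theorem}\label{main}
Let $M$ be compact and connected, of real dimension $2n-1$, $n\ge2$. Assume one of the following.
\begin{itemize}
\item[(A)] $M$ is the Lipschitz boundary of a relatively compact domain $\Omega$ in a Stein manifold.
\item[(B)] $M$ is a smooth orientable CR manifold of hypersurface type, carrying a smooth function $\psi$ that is strictly plurisubharmonic along the null spaces of the Levi form. If $n=2$, assume also that $M$ is a CR submanifold of some $\C^N$ or of a complex surface.
\end{itemize}
If
\begin{equation}\label{hyp}
\inf\essspec(\square_{b,q})>0\quad\text{for }1\le q\le\max\{1,(n-1)/2\},
\end{equation}
then $\Omega$, respectively $M$, is pseudoconvex.
\end{theorem}

A function $\psi$ as in (B) exists whenever $M$ lies in a complex manifold with a strictly plurisubharmonic function near $M$. It is not assumed that $M$ bounds anything, nor, for $n\ge3$, that it is even locally embeddable.

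Closed range of $\dbar_b$ on smooth pseudoconvex boundaries is due to Shaw \cite{Sh85}, Boas--Shaw \cite{BS}, and Kohn \cite{Kohn}. Nicoara \cite{Ni} and Baracco \cite{Ba} proved it for compact pseudoconvex CR submanifolds of hypersurface type in $\C^N$, the latter including $n=2$. For abstract pseudoconvex $M$ with $n\ge3$ and a strictly CR-plurisubharmonic function, $\dbar_b$ has closed range in all degrees and finite dimensional cohomology in degrees $1,\dots,n-2$ (Khanh--Raich \cite[Theorem 1.6]{KR}). On a pseudoconvex $M$, a small multiple of $\psi$ is such a function. Theorem~\ref{main} thus gives a converse to these results.

\begin{corollary}
Let $M$ be as in {\rm(B)}, with $M\subset\C^N$ if $n=2$. The following are equivalent: {\rm(a)} $M$ is pseudoconvex; {\rm(b)} $\inf\essspec(\square_{b,q})>0$ for all $1\le q\le n-1$; {\rm(c)} condition \eqref{hyp} holds.
\end{corollary}

We know of no earlier converse for the Kohn Laplacian beyond boundaries in $\C^n$. The $\dbar$-Neumann problem on domains with holes was treated by Fu, Laurent-Thi\'ebaut, and Shaw \cite{FLS}. For abstract CR manifolds, the closest result is that of Brinkschulte, Hill, and Nacinovich \cite{BHN}: a point where the Levi form is \emph{non-degenerate} forces infinite dimensional or non-Hausdorff cohomology, in degrees determined by the signature. Our main new ingredient is that a point of the right kind always exists.

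\begin{theorem}\label{geom}
Let $M$ be as in {\rm(B)} of Theorem~\ref{main}, with $n\ge3$. Then either $M$ is pseudoconvex, or its Levi form is non-degenerate and indefinite at some point.
\end{theorem}

This is a CR analogue of Sacksteder's convexity theorem \cite{Sa}. It appears to be new even for boundaries in $\C^n$. Finally, neither a degree nor the function $\psi$ can be removed from Theorem~\ref{main}.

\begin{theorem}\label{sharp}
{\rm(1)} For each $1\le k\le n-2$ there is a bounded non-pseudoconvex domain in $\C^n$, with connected real analytic boundary, such that $\dbar_b$ has closed range in all degrees and $\inf\spec(\square_{b,q})>0$ for all $q\in\{1,\dots,n-1\}\setminus\{k,n-1-k\}$.

{\rm(2)} For each $n\ge2$ there is a domain with connected real analytic boundary in a compact complex $n$-manifold such that $\inf\spec(\square_{b,q})>0$ for all $1\le q\le n-1$, although the Levi form is positive definite at some points and negative definite at others.
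\end{theorem}

Section~\ref{pre} fixes definitions and establishes duality on Lipschitz boundaries. Theorems~\ref{main} and \ref{geom} are proved in Section~\ref{proof}, and Theorem~\ref{sharp} in Section~\ref{ex}. We close with some remarks in Section~\ref{rem}.

\section{Preliminaries}\label{pre}

Fix smooth metrics; the choice will not matter. We regard $(0,q)$-forms on $M$ as sections of $\Lambda^q(T^{0,1}M)^*$. Let $\dbar_{b,q}\colon L^2_{(0,q)}(M)\to L^2_{(0,q+1)}(M)$ have its maximal domain, and put $H^q(M)=\ker\dbar_{b,q}/\operatorname{range}\dbar_{b,q-1}$. For $1\le q\le n-2$, $\square_{b,q}$ is the self-adjoint operator of the form $\|\dbar_bu\|^2+\|\dbar_b^*u\|^2$. As in \cite{Fu}, $\square_{b,n-1}$ is the restriction of $\dbar_b\dbar_b^*$ to $(\ker\dbar_b^*)^\perp$, and $\inf\emptyset=\infty$. We use the following standard facts (cf. \cite[\S1.1]{Ho65}, \cite[\S2]{Fu}, \cite[\S5]{FLS}).

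\begin{lemma}\label{fa}
Let $1\le q\le n-2$. Then $\inf\essspec(\square_{b,q})>0$ if and only if $\dbar_{b,q-1}$ and $\dbar_{b,q}$ have closed range and $\dim H^q(M)<\infty$. Moreover, $\inf\spec(\square_{b,q})>0$ if and only if, in addition, $H^q(M)=0$. For $q=n-1$, each of the two positivity conditions is equivalent to closed range of $\dbar_{b,n-2}$.
\end{lemma}

Consider first case (A), with ambient Stein manifold $X$ and canonical bundle $K$. For a holomorphic vector bundle $E$ on $X$, the pairing $\int_Mf\wedge g$ identifies $L^2_{(0,n-1-q)}(M,E^*\otimes K)$ with the dual of $L^2_{(0,q)}(M,E)$. The equation $\dbar_bf=g$ is understood in the sense of distributions (cf. \cite{Sh03}):
\begin{equation}\label{weak}
\int_Mg\wedge\varphi=(-1)^{q+1}\int_Mf\wedge\dbar\varphi
\end{equation}
for all smooth $E^*$-valued $(n,n-2-q)$-forms $\varphi$ on $X$. The coefficients of $\dbar_b$ are merely bounded, so we need a substitute for Friedrichs' lemma.

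\begin{lemma}\label{dense}
Restrictions of smooth $E$-valued forms on $X$ are dense in $\dom(\dbar_b)$ in the graph norm.
\end{lemma}

\begin{proof}
Let $\dbar_bf=g$. By a partition of unity we may assume that $f$ has compact support in a chart where $E$ is trivial and $M=\{\Im z_n=h(z',\Re z_n)\}$, with $h$ Lipschitz on $\C^{n-1}\times\R$. Express $f$ and $g$ in terms of $d\bar z_1,\dots,d\bar z_{n-1}$. Let $\Gamma_{z'}=\{x+ih(z',x):x\in\R\}$ and $k_\e(w)=\e/(\pi(w^2+\e^2))$. On $S_\e=\{|\Im w-h(z',\Re w)|<\e/2\}$ define, coefficientwise,
\[
f_\e(z',w)=\int_{\Gamma_{z'}}k_\e(w-\zeta)f(z',\zeta)\,d\zeta,
\]
and likewise $g_\e$. Here $|w\pm i\e-\zeta|\ge c(\e+|\Re(w-\zeta)|)$, so $|k_\e(w-\zeta)|\le Ck_\e(\Re(w-\zeta))$. Also $\int_{\Gamma_{z'}}k_\e(w-\zeta)\,d\zeta=1$ by residues. Hence $f_\e$ and $g_\e$ lie in $L^2(S_\e)$, are holomorphic in $w$, and tend to $f$ and $g$ in $L^2(M)$.

Taking $\varphi=\chi(z')k_\e(w-z_n)\,d\bar z_J\wedge dz_1\wedge\dots\wedge dz_n$, $n\notin J$, in \eqref{weak} gives $\dbar f_\e=g_\e$ on $S_\e$. The usual mollifications of $f_\e$ and $g_\e$ satisfy the same equation and are holomorphic in $w$. They converge in $L^2_{\rm loc}(S_\e)$, hence in $L^2_{\rm loc}(M)$ by the mean value property in $w$. It remains to multiply by a cut-off function equal to $1$ near the support of $f$.
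\end{proof}

The next symmetry is well known for smooth $M$ (see \cite{BiS}).

\begin{lemma}\label{dual}
In case {\rm(A)}, if $1\le q\le n-2$ and $\inf\essspec(\square_{b,q})>0$, then $\inf\essspec(\square_{b,n-1-q})>0$.
\end{lemma}

\begin{proof}
Since $X$ is Stein, $K$ is a holomorphic direct summand of a trivial bundle. So the conditions of Lemma~\ref{fa} hold in degree $q$ for $K$-valued forms. By \eqref{weak} and Lemma~\ref{dense}, the transpose of $\dbar_{b,j}$ on $K$-valued forms is $\pm\dbar_{b,n-2-j}$ on scalar forms. By the closed range theorem, $\dbar_{b,n-2-q}$ and $\dbar_{b,n-1-q}$ have closed range, and $H^{n-1-q}(M)$ is dual to $H^q(M,K)$.
\end{proof}

We turn to case (B), and write $m=n-1$ from now on. Let $HM\subset TM$ be the complex tangent bundle, with complex structure $J$. Choose a real $1$-form $\theta$ with kernel $HM$ and a vector field $T$ with $\theta(T)=1$. We identify a real $(1,1)$-form $\gamma$ on $HM$ with the Hermitian form $\gamma(v,Jv)$. The Levi form is $L=d\theta|_{HM}$, and $M$ is \emph{pseudoconvex} if $L\ge0$ everywhere or $L\le0$ everywhere.

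Given a smooth real function $\psi$, let $\beta$ be a real $1$-form with $\beta(v)=-d\psi(Jv)$ for $v\in HM$, and put $\omega=d\beta|_{HM}$. By integrability, $L$ and $\omega$ have type $(1,1)$. Another choice of $\beta$ changes $\omega$ by a multiple of $L$. The hypothesis on $\psi$ in (B) means that
\begin{equation}\label{psh}
\omega(v,Jv)>0\quad\text{for all }v\ne0\text{ in the null space of }L.
\end{equation}
The unit null vectors form a compact set. Thus \eqref{psh} holds uniformly and is stable under $C^2$-small perturbations, so we may and do take $\psi$ to be a Morse function.

\section{Proof of the Main Theorem}\label{proof}

\subsection{Lipschitz boundaries}
Given Lemma~\ref{dual}, case (A) follows from a streamlined form of the Koszul argument of Laufer \cite{La66,La75} and Fu \cite{Fu}. By Lemmas~\ref{fa} and \ref{dual}, $\dim H^q(M)<\infty$ for $1\le q\le n-2$, and $\dbar_{b,n-2}$ has closed range. We may take $X$ to be a connected closed submanifold of $\C^N$ on which $z_1$ is non-constant. Multiplication by $z_1$ acts on $H^q(M)$, so a non-zero polynomial $P=P(z_1)$ annihilates $H^q(M)$ for all $1\le q\le n-2$.

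If $g\in L^2(M,E)$ and $\dbar_bg=0$, then $g\,\dbar1_\Omega$ is a closed current with compact support. Since $H^1_c(X,E)=0$ by Serre duality, there is a unique compactly supported distribution section $G$ with $\dbar G=g\,\dbar1_\Omega$. It is holomorphic off $M$. It vanishes on $X\setminus\ov\Omega$, which is connected because $M$ is. Taking $E=K$, we see that $\int_M\alpha\wedge g=0$ for every smooth $\dbar$-closed $(0,n-1)$-form $\alpha$ near $\ov\Omega$. Such an $\alpha$ therefore annihilates the kernel of the transpose of $\dbar_{b,n-2}$, and so it is $\dbar_b$-exact on $M$.

Suppose that $\Omega$ is not pseudoconvex. Then its intersection with some coordinate ball is not a domain of holomorphy. Consequently some point of $M$ has a connected neighborhood $B$, with $B\cap\Omega$ connected, such that every holomorphic function on $\Omega$ extends from $B\cap\Omega$ to $B$. Choose $a\in B\setminus\ov\Omega$ with $P(a)\neq0$.

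Let $\delta$ be contraction with $z-a$ in the exterior algebra of $\C^N$, and let $s=\sum_j\ov{(z_j-a_j)}\,e_j/|z-a|^2$. On forms with values in this algebra, $\delta$ commutes with $\dbar$, $\delta^2=0$, and $\delta(s\wedge u)+s\wedge\delta u=u$. On $X\setminus\{a\}$ put $\sigma_0=s$ and $\sigma_{q+1}=s\wedge\dbar\sigma_q$. By induction,
\[
\delta\sigma_0=1,\qquad\delta\sigma_{q+1}=\dbar\sigma_q.
\]
The $(0,n)$-form $\sigma_n$ equals $\dbar v$ near $\ov\Omega$ for some smooth $v$: cut it off near $a$ and solve on $X$. Then $\alpha_{n-1}=\sigma_{n-1}-\delta v$ is closed near $\ov\Omega$.

Starting from $\alpha_{n-1}$, we construct $\dbar_b$-closed $(0,q)$-forms $\alpha_q$ in $L^2$, with values in $\Lambda^{q+1}\C^N$, such that $\delta\alpha_q=P^{n-1-q}\delta\sigma_q$. If $\alpha_q$ is given and $q\ge1$, then $P\alpha_q=\dbar_bu$ for some $u\in L^2$ by the first two paragraphs, and we take
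\[
\alpha_{q-1}=P^{n-q}\sigma_{q-1}-\delta u.
\]
The components $g_j$ of $\alpha_0$ are CR functions with $\sum(z_j-a_j)g_j=P^{n-1}$. By uniqueness, their extensions satisfy $\sum(z_j-a_j)G_j=P^{n-1}$ on $\Omega$. Continuing this identity to $B$ and evaluating at $a$ gives $P(a)=0$, a contradiction. This proves case (A).

\subsection{Proof of Theorem~\ref{geom}}
We use Stokes' theorem in the following form. If $V\subset M$ is open and $\alpha$ is a smooth $2m$-form that vanishes at every point of $bV$, then
\begin{equation}\label{stokes}
\int_Vd\alpha=0.
\end{equation}
Indeed, $1_V\alpha$ is Lipschitz and its differential is $1_Vd\alpha$ almost everywhere.

For $1\le r\le m-1$ and a smooth function $\chi$ on $\R$, take
\[
\alpha=\chi(\psi)\,\beta\wedge\theta\wedge(d\theta)^r\wedge(d\beta)^{m-r-1}.
\]
This form vanishes wherever $L$ has rank less than $r$. We have
\[
d\alpha=(\chi'\,d\psi\wedge\beta\wedge\theta+\chi\,d\beta\wedge\theta-\chi\,\beta\wedge d\theta)\wedge(d\theta)^r\wedge(d\beta)^{m-r-1}.
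\]
Contracting with $T$ and writing $\eta=\iota_Td\theta$, we get
\begin{equation}\label{key}
\begin{gathered}
(\iota_Td\alpha)|_{HM}=L^r\wedge\omega^{m-r-1}\wedge\gamma+\chi\,L^{r+1}\wedge R,\\
\gamma=\chi'\,d\psi\wedge\beta+\chi\,\omega+(r+1)\chi\,\beta\wedge\eta,
\end{gathered}
\end{equation}
where $R$ is smooth and independent of $\chi$. Only the $(1,1)$-part of $\gamma$ contributes, and its Hermitian form is $\gamma(v,Jv)$. Put $\lambda^2=d\psi(v)^2+d\psi(Jv)^2$. Then $(d\psi\wedge\beta)(v,Jv)=\lambda^2$ and $|(\beta\wedge\eta)(v,Jv)|\le C|\lambda||v|$. Hence for each $\e>0$ there is $A>0$ such that
\begin{equation}\label{gamma}
\gamma(v,Jv)\ge\chi\cdot\big(\omega(v,Jv)-\e|v|^2\big)\qquad\text{if }\chi'\ge A\chi\ge0.
\end{equation}

\smallskip
\noindent\emph{Step 1. If $L$ is indefinite somewhere, it is non-degenerate and indefinite somewhere.}
Let $r$ be the largest rank of $L$ at an indefinite point. Suppose it is attained with $a$ positive and $b$ negative eigenvalues, and that $r=a+b<m$. Let $V$ be the open set where $L$ has at least $a$ positive and at least $b$ negative eigenvalues. By maximality, the signature is exactly $(a,b)$ on $V$. At a point of $bV$ there are at most $a$ positive and at most $b$ negative eigenvalues, and equality cannot hold in both. So the rank is less than $r$ there, and $\alpha=0$ on $bV$.

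Take $\chi(t)=e^{At}$. For large $A$, both $\omega$ and $\gamma$ are positive on the null spaces, by \eqref{psh} and \eqref{gamma}. At a point of $V$ we have $L^{r+1}=0$ and $L^r=(-1)^br!\prod_{j=1}^r(i\,\xi_j\wedge\bar\xi_j)$, where the common kernel of the $(1,0)$-covectors $\xi_j$ is the null space. By \eqref{key}, $(-1)^bd\alpha>0$ on $V$. This contradicts \eqref{stokes}.

\smallskip
We may now assume that $L$ is semi-definite at each point. Then $M$ is the disjoint union of $Z=\{L=0\}$ and the open sets $U^\pm=\{\pm L\ge0\}\setminus Z$. We must show that one of $U^\pm$ is empty.

\smallskip
\noindent\emph{Step 2. The restriction of $\psi$ to $\ov{U^\pm}$ has no local maximum at a point of $Z$.}
By symmetry, suppose that $p\in Z\cap\ov{U^+}$ is such a maximum. Subtracting $|x|^4$ from $\psi$, in coordinates $x$ centered at $p$, makes the maximum strict and does not change $\omega$ at $p$. Since $L(p)=0$, $\omega$ is positive definite on a closed ball $\ov B$ about $p$. Take $r=1$. By \eqref{key} and \eqref{gamma}, there are $A,c,C>0$ such that
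\[
d\alpha\ge\chi\cdot(c|L|-C|L|^2)\,dV\quad\text{on }U^+\cap B,\qquad\text{if }\chi'\ge A\chi\ge0.
\]
Shrink $B$ so that $C|L|<c$ on $B$, and so that $\psi<t_0$ on $\ov{U^+}\cap bB$ for some $t_0<\psi(p)$. Let $\chi(t)=e^{At-1/(t-t_0)}$ for $t>t_0$, and $\chi(t)=0$ otherwise. Since $bU^+\subset Z$, the form $\alpha$ vanishes on $b(U^+\cap B)$. But $d\alpha\ge0$ on $U^+\cap B$, strictly near $p$. This contradicts \eqref{stokes}.

\smallskip
\noindent\emph{Step 3. A mountain pass argument.}
Suppose that both $U^+$ and $U^-$ are non-empty. Put $G_t=U^+\cup U^-\cup\{\psi>t\}$ and
\[
c=\sup\{t:\ \text{some path in $G_t$ joins $U^+$ to $U^-$}\}.
\]
Since $M$ is compact and connected, $c$ is finite. A path in $G_c$ lies in $G_t$ for some $t>c$, so none joins $U^+$ to $U^-$. Hence $G_c$ is a disjoint union of open sets $P^\pm\supset U^\pm$.

Let $p\in Z$ with $\psi(p)=c$. We claim that $p$ has a neighborhood $B$ such that $B\cap\{\psi>c\}$ is connected and has $p$ in its closure. This is clear if $d\psi(p)\ne0$. At a critical point, the real Hessian $Q$ of $\psi$ satisfies $Q(v)+Q(Jv)=\omega(v,Jv)>0$ for $0\ne v\in H_pM$. A real subspace of $H_pM$ on which $Q\le0$ thus contains no complex line, and has dimension at most $m$. So $Q$ has at least $m\ge2$ positive eigenvalues, and the claim follows from the Morse lemma.

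The set $B\cap\{\psi>c\}$ lies in one of $P^\pm$, say in $P^+$. Then $\psi\le c$ on $U^-\cap B$, and Step 2 gives $p\notin\ov{U^-}$. It follows that $G_c$ coincides with $P^+$ near $p$. Thus each point of $Z\cap\{\psi=c\}$ lies in the closure of exactly one of $P^\pm$. The disjoint open sets
\[
O^\pm=\{x:\dist(x,P^\pm)<\dist(x,P^\mp)\}\supset P^\pm
\]
therefore cover $M$ except for a compact subset of $Z\cap\{\psi<c\}$. So they cover $G_t$ for some $t<c$, contrary to the definition of $c$. \qed

\subsection{Case (B), $n\ge3$}
The next lemma is an $L^2$ version of the construction in \cite{AFN,BHN}.

\begin{lemma}\label{peak}
Let $m\ge1$ and $0\le q\le m$. Suppose that $L(p)$ has $q$ eigenvalues of one sign and $m-q$ of the other. Then there are smooth $(0,q)$-forms $f_\tau$ of norm one such that, as $\tau\to\infty$, $\|\dbar_bf_\tau\|\to0$ and $f_\tau\to0$ in $L^2$ outside each neighborhood of $p$. If $q\ge1$, then also $\liminf\|f_\tau-\dbar_bu_\tau\|>0$ for every $L^2$-bounded family $u_\tau\in\dom(\dbar_b)$.
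\end{lemma}

\begin{proof}
By formal integrability and Borel's lemma, there are smooth functions $z_1,\dots,z_m,w$, vanishing at $p$ and with independent differentials, whose $\dbar_b$ vanishes to infinite order at $p$ (see \cite{AFN}). After a polynomial change of these functions, $x=(z,\Re w)$ is a coordinate system and
\[
\Im w=|z''|^2-|z'|^2+O(|x|^3),\qquad z'=(z_1,\dots,z_q),\quad z''=(z_{q+1},\dots,z_m).
\]
With a cut-off function $\chi$ of small support, equal to $1$ near $p$, put
\begin{align*}
f&=\chi e^{\tau(iw-2|z'|^2-w^2)}\,\dbar_b\bar z_1\wedge\dots\wedge\dbar_b\bar z_q,\\
g&=\chi e^{\tau(-iw-2|z''|^2-w^2)}\,\dbar_b\bar z_{q+1}\wedge\dots\wedge\dbar_b\bar z_m.
\end{align*}
Both exponents have real part $-\tau(|x|^2+O(|x|^3))$. Hence $\|f\|^2$ and $\|g\|^2$ are comparable to $\tau^{-m-1/2}$, while $\|\dbar_bf\|$ and $\|\dbar_bg\|$ are $O(\tau^{-\infty})$.

Let $\kappa$ be the wedge product of $m+1$ one-forms that annihilate $T^{0,1}M$ and agree with $dz_1,\dots,dz_m,dw$ to infinite order at $p$. Rescaling $x$ by $\sqrt\tau$ shows that $\tau^{m+1/2}\int f\wedge g\wedge\kappa$ has a non-zero limit. Since $d\kappa$ vanishes to infinite order at $p$, integration by parts gives $|\int\dbar_bu\wedge g\wedge\kappa|\le O(\tau^{-\infty})\|u\|$. The lemma follows with $f_\tau=f/\|f\|$.
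\end{proof}

Suppose that $n\ge3$, that \eqref{hyp} holds, and that $M$ is not pseudoconvex. By Theorem~\ref{geom}, Lemma~\ref{peak} applies with some $1\le q\le m/2$. By Lemma~\ref{fa}, the Hodge decomposition of $f_\tau$ reads
\[
f_\tau=\Pi f_\tau+\dbar_bu_\tau+e_\tau,\qquad\|u_\tau\|\le C,\quad\|e_\tau\|\le C\|\dbar_bf_\tau\|,
\]
where the harmonic projection $\Pi$ has finite rank. Since $f_\tau\to0$ weakly, $\|f_\tau-\dbar_bu_\tau\|\to0$. This contradicts Lemma~\ref{peak}.

\subsection{Case (B), $n=2$}
Now \eqref{hyp} says that $\dbar_b$ has closed range, and there are no indefinite points to exploit. We use instead a variant of the propagation theorems of Hanges--Treves \cite{HT} and Tumanov \cite{Tu}, which reaches the boundary of a disc. A holomorphic function on one side of a hypersurface \emph{extends across} a point if it extends holomorphically to a neighborhood of that point.

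\begin{lemma}\label{hopf}
Let $S=\{\Im w=\phi(z,\Re w)\}$, $|d\phi|\le1/10$, be a smooth hypersurface in a ball of $\C^2$, and let $F$ be holomorphic on one side $D$ of $S$. Let $\Delta\subset\C$ be a disc, and let $g$ be smooth near $\ov\Delta$ and holomorphic on $\Delta$, with graph in $S$. If $F$ extends across $(z,g(z))$ for one $z\in b\Delta$, then it does so for all $z\in\ov\Delta$.
\end{lemma}

\begin{proof}
Let $\nu(z)$ be the inner unit normal at $g(z)$ of the slice $\{w:(z,w)\in D\}$. Its argument varies by at most $1/5$. After an affine change of $z$, $\Delta$ is the unit disc. Solving a Dirichlet problem, we find a smooth zero-free function $e$ on $\ov\Delta$, holomorphic on $\Delta$, with $e/|e|=\nu$ on $b\Delta$ and $|\arg(e/\nu)|\le1/5$ on $\ov\Delta$. Fix a small $\e>0$. For small $\delta>0$, the analytic disc
\[
A_\delta(\zeta)=\big((1+\delta)\zeta,\ g(\zeta)+\delta\zeta g'(\zeta)+\e e(\zeta)\big),\qquad|\zeta|\le1,
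\]
lies in $D$. Its second component is $g((1+\delta)\zeta)+\e e(\zeta)+O(\delta^2)$.

For $|\zeta|=1$, the angle between $e(\zeta)$ and $\nu((1+\delta)\zeta)$ is $O(\delta)$. The distance from $A_\delta(\zeta)$ to the boundary of its slice is therefore $\e|e(\zeta)|+O(\delta^2)$. So $D$ contains the closed disc in the $w$-direction with center $A_\delta(\zeta)$ and radius $\e|e(\zeta)|\exp(-C\delta^2)$. For $\zeta$ in a fixed closed arc $I$, the hypothesis shows that $F$ extends to a neighborhood of the concentric disc of radius $2\e|e(\zeta)|$, provided $\e$ was chosen small.

Let $c_k=\partial_w^kF/k!$. For $t$ in a neighborhood of $0\in\C^2$ depending on $\delta$, the Cauchy estimates give
\[
\big|c_k(A_\delta(\zeta)+t)\,(\e e(\zeta))^k\big|\le C_\delta\exp\big(k(C\delta^2-1_I(\zeta)\log2)\big),\qquad|\zeta|=1.
\]
By subharmonicity of the logarithm of the left side, this holds for $|\zeta|<1$ with $1_I$ replaced by its Poisson integral, which is at least $c(1-|\zeta|)$.

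Given $z_0\in\ov\Delta$, take $\zeta=z_0/(1+\delta)$ and write $A_\delta(\zeta)=(z_0,w_0)$. Then $1-|\zeta|\ge\delta/2$. Hence, for small $\delta$, the series $\sum c_k(z,w_0)(w-w_0)^k$ converges uniformly for $z$ near $z_0$ and $|w-w_0|\le\e|e(\zeta)|(1+c'\delta)$, with $c'>0$ independent of $\delta$. Since $|g(z_0)-w_0|=\e|e(\zeta)|+O(\delta^2)$, this region is a neighborhood of $(z_0,g(z_0))$. The open segment from $(z_0,w_0)$ to that point lies in $D$, so the sum is the required extension.
\end{proof}

Suppose that $U^+=\{L>0\}$ and $U^-=\{L<0\}$ are both non-empty.

We first find a CR function $h\in L^2(M)$ that is essentially unbounded on every non-empty open subset of $U^+\cup U^-$. If there were none, Baire's theorem would give such a subset $V$ and a constant $C$ with $\|h\|_{L^\infty(V)}\le C\|h\|$ for all CR functions $h$. Apply Lemma~\ref{peak} with $q=0$ at a point of $V$. By closed range, there are CR functions $h_\tau$ with $\|h_\tau-f_\tau\|\to0$. This is impossible, since the $f_\tau$ concentrate at the point while the $h_\tau$ are uniformly bounded near it.

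Next, recall that the orbits of the sections of $HM$ are immersed submanifolds \cite{Su}. Each is either open or a Riemann surface along which $L=0$. The union of the latter is compact, and $\psi$ is strictly subharmonic on each of them. By the maximum principle there are none, so $M$ is a single orbit. Join $U^+$ to $U^-$ by a path made of integral curves of sections of $HM$.

A neighborhood of this path has a CR immersion into a complex surface. This needs proof only if $M\subset\C^N$. For each $p$, the linear maps $\C^N\to\C^2$ that are not injective on $T_pM+JT_pM$ form a set of real codimension two. A generic map therefore works at all points of the path.

Let $O$ be the orbit of the path within this neighborhood. It is open, because it meets $U^+$. We regard $O$ locally as a hypersurface in $\C^2$. The form $\theta$ labels its two sides $D^\pm$ consistently, in such a way that $D^\pm$ is strictly pseudoconcave at points of $U^\pm$. Locally solve $\dbar F=h\,\dbar1_{D^+}$. Then $F\in L^1_{\rm loc}$, its restrictions $F^\pm$ to $D^\pm$ are holomorphic, and $F$ is unique up to a holomorphic function. So the open sets
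\[
A^\pm=\{p\in O:\ F^\pm\text{ extends across }p\}
\]
are well defined. By Levi's extension theorem, $U^\pm\cap O\subset A^\pm$. On $A^+\cap A^-$ the function $h=F^+-F^-$ is locally bounded. Hence
\begin{equation}\label{flat}
L=0\quad\text{on }A^+\cap A^-.
\end{equation}

Tr\'epreau's theorem \cite{Tr} states that if a $C^2$ hypersurface contains no germ of a complex hypersurface through $p$, then all holomorphic functions on one of its two sides extend across $p$. Thus each point of $O\setminus(A^+\cup A^-)$ lies on a complex curve in $O$. By Lemma~\ref{hopf}, this curve stays locally in $O\setminus(A^+\cup A^-)$. This closed subset of $O$ is therefore invariant under the flows of sections of $HM$. It misses $U^+$ and $O$ is one orbit, so $O=A^+\cup A^-$.

The closed subset $\Sigma=O\setminus A^-$ contains $U^+\cap O$ by \eqref{flat}, and it misses $U^-$. So it is not invariant. By Bony's theorem \cite[Theorem 8.5.11]{Ho}, there are $p\in\Sigma$, a smooth function $\rho$ near $p$, and a section $X$ of $HM$ such that
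\[
\rho(p)=0,\qquad\rho\ge0\text{ on }\Sigma,\qquad X\rho(p)<0.
\]
Since $p\in A^+$, the set $\{\rho<0\}$ lies in $A^+\cap A^-$ near $p$, and $L=0$ on its closure.

Put $Y=((JX)\rho)X-(X\rho)JX$, so that $Y\rho=0$, and consider the surface $(s,t)\mapsto\exp(sX)\exp(tY)p$ for small $s,t$. Its part $s>0$ lies in $\{\rho<0\}$. This part is tangent to $HM$, because the flow of $X$ preserves $HM$ along trajectories on which $L=0$. In coordinates adapted to $p$, the surface is thus the graph of a smooth function $g(z)$ that is holomorphic on one side of a smooth curve through $z(p)$. Apply Lemma~\ref{hopf} to $F^-$ and a small disc on that side, tangent to the curve at $z(p)$. We obtain $p\in A^-$, a contradiction. This completes the proof of Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{sharp}}\label{ex}

\subsection{Every degree is needed}
Let $1\le k\le n-2$ and
\[
\Omega=\{(z,w)\in\C^k\times(\C^{n-k}\setminus\{0\}):\ |z|^2+(\log|w|)^2<1\}.
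\]
Its boundary $M\cong S^{2k}\times S^{2(n-k)-1}$ is connected and real analytic. The slice $z=0$ is a spherical shell in $\C^{n-k}$, so $\Omega$ is not pseudoconvex.

Let $M_1=\{(z,\zeta)\in\C^k\times\C^*:|z|^2+(\log|\zeta|)^2=1\}$, and let $M_2$ be the unit sphere of $\C^{n-k}$. The map $M_1\times M_2\to M$, $(z,\zeta,s)\mapsto(z,\zeta s)$, is the quotient by the circle action $(z,e^{it}\zeta,e^{-it}s)$. It is the restriction of a holomorphic map, and the kernel of its differential is spanned by a real vector. So it maps $T^{0,1}M_1\oplus T^{0,1}M_2$ isomorphically onto $T^{0,1}M$. Pull-back thus identifies the $L^2$ complex of $M$, up to equivalent norms, with the invariant part of the $L^2$ complex of $M_1\times M_2$.

We now apply the K\"unneth argument (cf. \cite{ChS}). Each $M_j$ bounds a strictly pseudoconvex domain in Euclidean space. By \cite{Sh85,BS}, its canonical solution operator $G_j$, extended by zero on the orthogonal complement of the range, is bounded, and $\dbar_bG_j+G_j\dbar_b=I-\Pi_j$. The harmonic projection $\Pi_j$ vanishes except in the bottom and top degrees. All these operators commute with the rotations. The bounded operator $G=G_1\otimes I+(-1)^{\deg}\Pi_1\otimes G_2$ satisfies
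\[
\dbar_bG+G\dbar_b=I-\Pi_1\otimes\Pi_2
\]
on sums of products of smooth forms, and hence, by Friedrichs' lemma, on $\dom(\dbar_b)$. Restrict this identity to invariant forms. Exact forms satisfy $f=\dbar_bGf$, so all ranges on $M$ are closed. Moreover $H^q(M)=0$ unless $q\in\{0,k,n-1-k,n-1\}$. Part (1) follows from Lemma~\ref{fa}.

\subsection{The function $\psi$ is needed}
We let two copies of the sphere, each with a circle removed, spiral onto a compact complex hypersurface, as in the turbulization of foliations. Let $\lambda\in\C$ act on $(\C^m\setminus\{0\})\times(\C^2\setminus\{0\})$ by
\[
(\zeta,x,u)\mapsto(e^\lambda\zeta,\ e^{(i-1)\lambda/2}x,\ e^{(i+1)\lambda/2}u).
\]
Each orbit meets $S^{2m-1}\times S^3$ exactly once, transversally. The quotient is a compact complex $n$-manifold $X$, of the type studied by Loeb and Nicolau \cite{LN}, which we identify with $S^{2m-1}\times S^3$. Put $\Omega=\{\Im x<0\}$. Then $M=b\Omega=S^{2m-1}\times S^2$ is the union of $M^\pm=\{\pm x>0\}$ and the complex hypersurface $Y=\{x=0\}$.

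The map
\[
\Phi=(z,w)=(x^{1+i}\zeta,\ x^iu)
\]
is locally constant on orbits, so it is holomorphic on $\{\Re x>0\}\subset X$. It maps $M^+$ diffeomorphically onto $S^{2m+1}\setminus\{z=0\}$, with $|z|=x$. Hence the Levi form is definite on $M^+$. The automorphism $x\mapsto-x$ interchanges $M^+$ and $M^-$, and also the two sides of $M$. So the Levi form of $\Omega$ has opposite signs on $M^+$ and $M^-$.

Since $HM=TY$ along $Y$, the form $\mu=(dx/x)|_{HM}$ is smooth on $M$. Cut-off functions $\chi(x/\e)$ thus have uniformly bounded $\dbar_b$. It follows that the $L^2$ complex of $M$ is the direct sum of the maximal $L^2$ complexes of $M^+$ and $M^-$. It suffices to study the first.

On $HM$ we have
\[
x^{-1-i}dz=d\zeta+(1+i)\zeta\mu,\qquad x^{-i}dw=du+iu\mu,\qquad\bar z\cdot dz+\bar w\,dw=0.
\]
Hence $|dw(v)|\le Cx|dz(v)|$ near $Y$, and $du+iu\mu=0$ on $Y$. The map $d\zeta+(1+i)\zeta\mu$ is injective on $HM|_Y$. Indeed, if it annihilates $v$, the real inner product with $\zeta$ gives $\mu(v)=0$, and then $d\zeta(v)=du(v)=dx(v)=0$. Consequently $|d\Phi(v)|\asymp x|v|$ for $v\in HM^+$. Also, $\Phi$ acts by rotations on the angular variables, so the volume of $M^+$ is comparable to $|z|^{1-2m}d\sigma$, where $d\sigma$ is the measure on the sphere. Thus $\Phi$ identifies $L^2_{(0,q)}(M^+)$ with the space of $(0,q)$-forms on the sphere for which
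\[
\|f\|_{(q)}=\big\||z|^{a_q}f\big\|_{L^2(d\sigma)}<\infty,\qquad a_q=q+\tfrac12-m.
\]

Since $a_q<m$, such forms lie in $L^p$ for some $p>1$. For $q\le m-1$ we have $a_q+1<m$, so that $f/|z|\in L^1$. Using cut-off functions $\chi(|z|/\e)$, we see that each equation $\dbar_bf=g$ of the weighted complex holds on the whole sphere.

Henkin's operator $\mathcal T$ (\cite{He}; see \cite[Chapter 11]{CS}) satisfies $\dbar_b\mathcal Tf=f$ for $L^p$ forms $f$ on the sphere that are closed, if $1\le q<m$, or that annihilate holomorphic $(n,0)$-forms, if $q=m$. Its kernel is bounded by $C|1-z\cdot\bar z'-w\bar w'|^{-m-1/2}$. We claim that
\begin{equation}\label{sw}
\|\mathcal Tf\|_{(q-1)}\le C\|f\|_{(q)},\qquad1\le q\le m.
\end{equation}
Write $a=a_q$, so that $1-m<a<m$. For $|z|,|z'|\le1/2$ and $t=\arg(w\bar w')$,
\[
|1-z\cdot\bar z'-w\bar w'|\ge c\big(|z-z'|^2+|e^{it}-e^{it_0}|\big),\qquad t_0=\arg(1-z\cdot\bar z').
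\]
The integral in $t$ of the bound on the kernel is therefore at most $C|z-z'|^{1-2m}$. By Young's inequality in $t$, this part of \eqref{sw} reduces to the Stein--Weiss inequality \cite{SW} on $\R^{2m}$:
\[
\big\||z|^{a-1}(|z|^{1-2m}*\varphi)\big\|_{L^2}\le C\big\||z|^a\varphi\big\|_{L^2},\qquad1-m<a<m.
\]
Where $|z|,|z'|\ge1/4$, the weights are comparable to $1$, and the kernel is uniformly integrable in each variable. On the remaining region the kernel is bounded, and $|z|^{a-1},|z|^{-a}\in L^2$. This proves \eqref{sw}.

Hence $H^q(M)=0$ for $1\le q\le m-1$, and each exact form of degree $m$ has a primitive whose norm is bounded by a fixed multiple of its own. Part (2) follows from Lemma~\ref{fa}. \qed

\section{Further Remarks}\label{rem}

(1) Let $n\ge3$ and $S\subset\{1,\dots,n-1\}$. In either case (A) or (B), positivity of $\inf\essspec(\square_{b,q})$ for all $q\in S$ forces pseudoconvexity \emph{if and only if} $S$ meets $\{k,n-1-k\}$ for each $1\le k\le n-2$. Sufficiency follows from the proofs above, since Lemmas~\ref{dual} and \ref{peak} are symmetric in $q$ and $n-1-q$. Necessity is Theorem~\ref{sharp}(1). In particular, positivity of a single Kohn Laplacian suffices exactly when $n\le4$.

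(2) Step 1 gives more than was used. If $M$ is as in (B) and $L$ has at least $a\ge1$ positive and $b\ge1$ negative eigenvalues at some point, then the same is true at some non-degenerate point. Hence $0\in\essspec(\square_{b,q})$ for some $q$ with $b\le q\le n-1-a$.

(3) Two questions are not settled here. We do not know whether the embedding assumption for $n=2$ in (B) can be dropped. Nor do we know whether Theorem~\ref{main} holds for a merely Lipschitz hypersurface in a non-Stein manifold with a strictly plurisubharmonic function near it.

\end{document}
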